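\documentclass[onecolumn,amsmath,amssymb,nofootinbib,11pt]{revtex4}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\crn}{\nonumber\\}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\TeV}{\ \mathrm{TeV}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{The economical 3-3-1 model without quark alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lower bound that tree-level meson mixing places on the 3-3-1 breaking scale $w$ when nothing is assumed about the quark rotation matrices. If $f$ is the weight of the $d$ and $s$ quarks in the nonuniversal generation, then $w\geq\max\{97.7f,\,149.7\sqrt{f(1-f)}\}$~TeV for every embedding of the electric charge. Explicit solutions show that this is optimal to within 7\% for essentially all $f\geq0.002$, however strong the limits on new CP violation in $K$ and $D$ mixing become. The lowest scale that admits a mainly light nonuniversal generation lies between 68 and 72~TeV. The derivation uses an exact three-generation extension of the $K$--$D$ bound of Blum, Grossman, Nir, and Perez, valid for any left-handed neutral current and free of their assumption about the third generation. For the original economical 3-3-1 model, with the top mass generated at the renormalizable level, the lowest allowed scale lies between 102 and 105~TeV. This replaces the limit of 2200~TeV, which was obtained for one alignment and is too strong even there.
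\end{abstract}


\maketitle

\section{\label{intro}Introduction}

Neutrino masses, dark matter, and the baryon asymmetry show that the standard model is incomplete \cite{pdg}, and it leaves the number of generations unexplained. Theories with the gauge group $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ (3-3-1) tie this number to the number of colors through anomaly cancelation \cite{331m,331r}. The price is that one quark generation transforms differently from the other two. Flavor-changing neutral currents (FCNCs) then appear at tree level and constrain the scale $w$ at which $SU(3)_L$ is broken.

The economical 3-3-1 model works with two scalar triplets instead of three \cite{e1,e2}. Dong, Phong, Soa, and Thao \cite{dpst} examined its FCNCs and observed that the meson mixing amplitudes do not depend on the electric charge embedding. They obtained $w>2200$~TeV if the first or second generation is nonuniversal, and $w>3.5$--$4$~TeV if the third is. Accordingly, they placed the original model (type I) beyond 1000~TeV and proposed a variant (type II) at the TeV scale. Their derivation sets the left-handed up-quark rotation to unity. This is a physical assumption, because the gauge interactions already single out a direction in flavor space.

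The dependence on the quark rotations has long been recognized \cite{pp,liu}. Liu \cite{liu} combined $K$, $D$, and $B_d$ mixing with the ceiling $m_{Z'}<2.2$~TeV of the minimal model and concluded that the nonuniversal generation must be close to the third. Later studies of family discrimination include Refs.~\cite{longvan,op,huitu}, and the neighborhood of the third generation was explored in detail in Ref.~\cite{buras}. A recent comparison of three choices of rotations finds that the $Z'$ mass limit depends critically on the choice \cite{escalona} (see \cite{review} for a review). To our knowledge, the minimum over all rotations has not been determined.

The closest general result is due to Blum, Grossman, Nir, and Perez \cite{bgnp}. They noted that a current of quark doublets cannot be aligned with the up and down sectors at once, and derived the resulting unavoidable bound. Their analysis has two generations, and they apply it to three provided there are no strong cancelations with third-generation terms. A covariant three-generation description was given in Ref.~\cite{gmp}, and an optimization over alignments for a different vector boson appears in Ref.~\cite{davighi}.

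In this work, we solve the three-generation problem for an arbitrary left-handed current, with all cancelations allowed. For the 3-3-1 models this yields a closed-form bound on $w$ that holds for all angles and phases, and we construct solutions that nearly saturate it. The bound is numerically lower than 2200~TeV. It has to be, since those solutions obey the same kaon limit from which that number was inferred.

Section~\ref{fcnc} derives the bound and proves its near optimality. Section~\ref{two} applies it to the two economical models, where the origin of the top mass takes the place of the alignment assumption. We conclude in Sec.~\ref{con}.

\section{\label{fcnc}FCNCs}

We use the conventions of Ref.~\cite{dpst}, with $Q=T_3+\beta T_8+X$ and $q=-(1+\sqrt3\beta)/2$. The left-handed quarks are
\be
Q_{1L}=\begin{pmatrix}u_{1L}\\ d_{1L}\\ j_{1L}\end{pmatrix}\sim\left(3,3,\frac{1+q}{3}\right),\qquad
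Q_{\al L}=\begin{pmatrix}d_{\al L}\\ -u_{\al L}\\ j_{\al L}\end{pmatrix}\sim\left(3,3^*,-\frac q3\right),
\ee
where $\al=2,3$, and the right-handed quarks are $SU(3)_L$ singlets. The label 1 implies nothing about masses. The scalar triplets $\eta,\rho,\chi$ have $X=(q-1)/3,\ (q+2)/3,\ -(2q+1)/3$, with vacuum expectation values $\langle\eta_1^0\rangle=u/\sqrt2$, $\langle\rho^0_2\rangle=v/\sqrt2$, and $\langle\chi^0_3\rangle=w/\sqrt2$. As in the derivation of the bound in Ref.~\cite{dpst}, we work at tree level and in the $B-L$ conserving limit, in which ordinary and exotic quarks do not mix.

Let $a_\chi$, $a_\rho$, and $a_\eta$ be the combinations $g(T_3A_3+T_8A_8)+g_XXB$ that act on the three neutral scalars. Their charges sum to zero, so $a_\eta=-a_\chi-a_\rho$. The charges $(T_3,T_8,X)$ of $u_{1L}$ exceed those of $u_{\al L}$ by $(0,1/\sqrt3,(2q+1)/3)$, and the same holds for the down quarks. This difference is minus the charge of $\chi_3^0$. Up to flavor-universal terms, therefore,
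\be
\mathcal L\supset\frac12\left[w^2a_\chi^2+v^2a_\rho^2+u^2(a_\chi+a_\rho)^2\right]
+a_{\chi\mu}\left(\bar u_{1L}\gamma^\mu u_{1L}+\bar d_{1L}\gamma^\mu d_{1L}\right).
\ee
The $\chi\chi$ element of the inverse mass matrix is $1/\bar w^2$, where $\bar w^2=w^2+u^2v^2/(u^2+v^2)$. In the economical models $uv=0$, so $\bar w=w$ to all orders in the $Z$--$Z'$ mixing. With three triplets $\bar w^2-w^2\leq(123\ \mathrm{GeV})^2$, and we drop the bar.

Let $V_{uL}$ and $V_{dL}$ be the rotations to the mass basis, so that the Cabibbo-Kobayashi-Maskawa (CKM) matrix is $V=V_{uL}^\dagger V_{dL}$. They enter only through a unit vector $n$, with components $(V_{dL})^*_{1i}$ in the down basis and $(V_{uL})^*_{1i}$ in the up basis. Thus
\be
(n_u,n_c,n_t)^T=V(n_d,n_s,n_b)^T,\qquad P_{ij}\equiv n_in_j^*,\qquad f\equiv|n_d|^2+|n_s|^2 .
\ee
Integrating out the gauge bosons gives, for each meson system,
\be
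\mathcal H_{\rm eff}=\frac{P_{ij}^2}{2w^2}\,(\bar q_{iL}\gamma^\mu q_{jL})^2+H.c.\label{heff}
\ee
This confirms the $\beta$ independence found in Ref.~\cite{dpst}. The usual factor $1/2$ from the exchange of a real vector field was omitted there.

We write the experimental limits as
\be
\La_K|P_{ds}|,\quad \La_D|P_{uc}|,\quad \La_d|P_{db}|,\quad \La_s|P_{sb}|\ \leq\ \sqrt2\,w,\label{mod}
\ee
and, in the standard CKM phase convention,
\be
\La_K'^2\,|\im P_{ds}^2|,\quad \La_D'^2\,|\im P_{uc}^2|\ \leq\ 2w^2.\label{cp}
\ee
For numerical values we take
\be
(\La_K,\La_D,\La_d,\La_s)=(980,\,2000,\,780,\,220)\TeV,\qquad(\La'_K,\La'_D)=(16000,\,7100)\TeV.\label{inputs}
\ee
The kaon scales are from Table~I of Ref.~\cite{inp}, which is also a source used in Ref.~\cite{dpst}, and $\La_D'$ is from Ref.~\cite{silv}. For $\La_D$, Ref.~\cite{bgnp} bounds the coefficient by $5.9\times10^{-7}\TeV^{-2}$ when $\Delta m_D/m_D<1.07\times10^{-14}$. The measured $x_D<0.5\%$ \cite{hflav} lowers the latter to $4.3\times10^{-15}$, and we rescale and round down. In the $B_d$ and $B_s$ systems, the standard model amplitudes correspond to 510 and 110~TeV \cite{inp}, and new contributions are below 42\% and 25\% of them at 95\% probability \cite{utfit}. These scales are conventional benchmarks. In particular, $\La_{K,D}$ require that the new contribution not exceed the measured splitting. Our lower bounds are explicit functions of the scales and are easily updated.

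We also use $s_{12}=0.2250$, $s_{23}=0.0418$, $s_{13}=0.00373$, and $\delta=1.147$ \cite{pdg}. With $\la_i=V_{ui}V_{ci}^*$, these give
\be
\Delta\equiv\frac{\la_s-\la_d}{2}=0.21907-0.00006\,i,\qquad
\la_b=1.559\times10^{-4}e^{-i\delta},\qquad
J=\im(\Delta\la_b^*)=3.11\times10^{-5},
\ee
where $J$ is the Jarlskog invariant. All numbers below follow from these inputs by hand calculation.

Consider first the choice of Ref.~\cite{dpst}, $V_{uL}=1$ with $n_u=1$. Then $P_{uc}=0$ and $P_{ds}=V_{ud}^*V_{us}=0.219$. This coupling has the phase of the tree-level $K\to\pi\pi$ amplitude, so it is real in the convention of (\ref{cp}). The kaon scale of order $10^4$~TeV, which led to $w>2200$~TeV, limits only the imaginary part and does not apply. All of (\ref{mod}) and (\ref{cp}) hold as soon as
\be
w\geq0.219\,\La_K/\sqrt2\simeq152\TeV.\label{aligned}
\ee
A coupling of this size does require $w\sim2000$~TeV if it has a generic phase. On the other hand, other directions of $n$ allow scales below (\ref{aligned}).

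To cover all directions, we first treat a more general problem. Replace $P/(\sqrt2w)$ by an arbitrary Hermitian matrix $Z$, as appropriate to any neutral current of quark doublets. The limits (\ref{mod}) become
\be
|Z_{ds}|\leq1/\La_K,\quad|Z_{uc}|\leq1/\La_D,\quad|Z_{db}|\leq1/\La_d,\quad|Z_{sb}|\leq1/\La_s.\label{discs}
\ee
Define $z_3=Z_{ss}-Z_{dd}$ and $z_8=Z_{bb}-(Z_{dd}+Z_{ss})/2$. From $Z_{uc}=\sum_{ij}V_{ui}V^*_{cj}Z_{ij}$ and $\la_d+\la_s+\la_b=0$, we have the sum rule
\be
\Delta\,z_3+\la_b\,z_8=Z_{uc}-\sum_{i<j}\left(V_{ui}V_{cj}^*Z_{ij}+V_{uj}V_{ci}^*Z_{ij}^*\right),\label{sumrule}
\ee
where $i,j=d,s,b$. As the four amplitudes range over the discs (\ref{discs}), the right-hand side fills a compact convex set $\mathcal C$ that is symmetric about the origin. Since $\re[e^{i\phi}(az+bz^*)]=\re[(e^{i\phi}a+e^{-i\phi}b^*)z]$, the largest value of $\re(e^{i\phi}z)$ on $\mathcal C$ is
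\be
h(\phi)=\frac1{\La_D}+\frac{a_{ds}(\phi)}{\La_K}+\frac{a_{db}(\phi)}{\La_d}+\frac{a_{sb}(\phi)}{\La_s},\qquad
a_{ij}(\phi)=\left|e^{i\phi}V_{ui}V_{cj}^*+e^{-i\phi}V_{uj}^*V_{ci}\right|.\label{h}
\ee
A compact convex set is the intersection of its supporting half-planes. Hence a given diagonal of $Z$ can be completed to a matrix obeying (\ref{discs}) {\it if and only if}
\be
\left|\re(e^{i\phi}\Delta)\,z_3+\re(e^{i\phi}\la_b)\,z_8\right|\leq h(\phi)\quad\mbox{for all }\phi.\label{master}
\ee
We will need two values of $\phi$:
\be
\begin{array}{c|cccc}
\phi&a_{ds}&a_{db}&a_{sb}&h\ [\mathrm{TeV}^{-1}]\\ \hline
0&\ 0.898\ &\ 0.0404\ &\ 0.0114\ &\ 1.520\times10^{-3}\\
\ \delta-\pi/2\ &0.916&0.0411&0.0086&\ 1.526\times10^{-3}
\end{array}
\ee

At $\phi=\delta-\pi/2$ the term in $z_8$ drops out, and the coefficient of $z_3$ is $J/|\la_b|$. The eigenvalue splitting of the $d$--$s$ block, $\sigma=(z_3^2+4|Z_{ds}|^2)^{1/2}$, therefore obeys
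\be
\sigma\leq\left[\frac{|\la_b|^2}{J^2}\,h^2(\delta-\pi/2)+\frac4{\La_K^2}\right]^{1/2}\simeq\frac1{126\TeV}.\label{general}
\ee
This is the exact maximum under (\ref{discs}). To attain it, put each amplitude on the boundary of its disc, with the phase that realizes $h(\delta-\pi/2)$. Because $J\neq0$, the numbers $\Delta$ and $\la_b$ are linearly independent over the reals, and (\ref{sumrule}) can be solved for $z_3$ and $z_8$.

For comparison, the two-generation result of Ref.~\cite{bgnp} reads, in our notation and up to negligible CKM corrections,
\be
\sigma\leq\sigma_0\equiv\left[\frac1{(\re\Delta)^2}\left(\frac1{\La_D}+\frac{a_{ds}(0)}{\La_K}\right)^2+\frac4{\La_K^2}\right]^{1/2}\simeq\frac1{147.5\TeV}.\label{blum}
\ee
Arbitrary cancelations with the third generation thus weaken it by only 17\%. The bound survives because of CKM CP violation. If $\Delta$ and $\la_b$ were real and nonzero, a diagonal $Z$ with $\Delta z_3+\la_bz_8=0$ would give no meson mixing at all, for any $\sigma$.

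We now return to the 3-3-1 model, where $P$ has rank one. This implies
\be
(P_{ss}-P_{dd})^2+4|P_{ds}|^2=f^2,\qquad|P_{db}|^2+|P_{sb}|^2=f(1-f).\label{rank}
\ee
The second identity and (\ref{mod}) give
\be
w\geq w_B\sqrt{f(1-f)},\qquad w_B=\frac1{\sqrt2}\left(\frac1{\La_d^2}+\frac1{\La_s^2}\right)^{-1/2}\simeq149.7\TeV.\label{wB}
\ee
Next, (\ref{master}) at $\phi=0$ gives
\be
\re\Delta\ |P_{ss}-P_{dd}|\leq\sqrt2\,w\,h(0)+\re\la_b\ |1-3f/2|.\label{phi0}
\ee
For $f\geq1/2$ we have $|1-3f/2|\leq f/2$. Set $\zeta=\re\la_b/(2\,\re\Delta)=1.5\times10^{-4}$. Inserting (\ref{phi0}) and $|P_{ds}|\leq\sqrt2w/\La_K$ in the first identity of (\ref{rank}), and using the triangle inequality, we find
\be
w\geq w_Af,\qquad w_A=\frac{1-\zeta}{\sqrt2}\left[\frac{h^2(0)}{(\re\Delta)^2}+\frac4{\La_K^2}\right]^{-1/2}\simeq97.7\TeV.\label{wA}
\ee
For $f\leq1/2$ the same inequality follows from (\ref{wB}), because $\sqrt{f(1-f)}\geq f$ and $w_B>w_A$. This proves our main bound,
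\be
\boxed{\,w\geq W(f)\equiv\max\left\{w_Af,\ w_B\sqrt{f(1-f)}\right\}\,}\label{main}
\ee
for every $\beta$ and all quark rotations.

On $1/2\leq f\leq1$ the first branch increases and the second decreases. They cross at $f=w_B^2/(w_A^2+w_B^2)\simeq0.70$, so
\be
f\geq\frac12\quad\Longrightarrow\quad w\geq w_*\equiv\frac{w_Aw_B^2}{w_A^2+w_B^2}\simeq68.5\TeV.\label{gap}
\ee
For $w<w_*$ we must have $f<1/2$, and (\ref{wB}) confines $n$ to a cone around the bottom quark,
\be
\arccos|n_b|\leq\frac12\arcsin\frac{2w}{w_B}.\label{cone}
\ee
For instance, $w=20$~TeV requires $f<0.019$. This extends Liu's conclusion \cite{liu} to every $\beta$ and every scale below $w_*$.

Near $f=1$ a slightly stronger bound is available. In deriving (\ref{phi0}), we may bound $a_{db}|P_{db}|+a_{sb}|P_{sb}|$ by the Cauchy-Schwarz inequality and (\ref{rank}) instead of by the $B$ data. Since $(a_{db}^2+a_{sb}^2)^{1/2}/\re\Delta<0.192$, the same steps give, for $f\geq1/2$,
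\be
w\geq w_0\left[(1-\zeta)f-0.192\sqrt{f(1-f)}\right],\qquad w_0=\frac1{\sqrt2\,\sigma_0}\simeq104.3\TeV.\label{nearone}
\ee

It remains to show that (\ref{main}) is nearly attained, with the CP constraints (\ref{cp}) included. Take
\be
(n_d,n_s,n_b)=\left(-\sqrt f\sin\omega,\ \sqrt f\cos\omega,\ \sqrt{1-f}\,e^{i\psi}\right),\qquad\omega=0.153.\label{family}
\ee
Here $P_{ds}$ is real. For any $\psi$, the $K$, $B_d$, and $B_s$ limits hold if $w/\mathrm{TeV}$ is at least
\be
104.4f,\qquad84.1\sqrt{f(1-f)},\qquad153.8\sqrt{f(1-f)},\label{down}
\ee
respectively. Let $S=\sin(\theta_{12}-\omega)=0.07388$, $C=\cos(\theta_{12}-\omega)=0.99727$, and $y=1-f-fS^2$. In the standard parametrization,
\bea
n_u&=&\sqrt f\,c_{13}S+\sqrt{1-f}\,s_{13}e^{i(\psi-\delta)},\crn
n_c&=&\sqrt f\,(c_{23}C-s_{23}s_{13}Se^{i\delta})+\sqrt{1-f}\,s_{23}c_{13}e^{i\psi},\label{nunc}
\eea
and therefore
\be
P_{uc}=c_{13}c_{23}SC\,f+\la_b\,y+\sqrt{f(1-f)}\left(Ee^{i\psi}+Fe^{-i\psi}\right),
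\ee
where $E=s_{13}e^{-i\delta}(c_{23}C-s_{23}s_{13}Se^{-i\delta})$ and $F=c_{13}^2s_{23}S$. Numerically, $|E-F|=3.73\times10^{-3}$ and $|E+F|=5.73\times10^{-3}$.

Since $F$ is real, the last bracket has imaginary part $|E-F|\sin\vartheta$ and real part $|E+F|\cos(\vartheta+\vartheta_0)$, where $\vartheta=\psi+\arg(E-F)$ and $\vartheta_0$ is a constant. Thus $P_{uc}$ is real when
\be
\sin\vartheta=-\frac{y\ \im\la_b}{|E-F|\sqrt{f(1-f)}}=0.0381\left(\tau-\frac{S^2}{\tau}\right),\qquad\tau\equiv\sqrt{\frac{1-f}{f}}.
\ee
The right-hand side has modulus below one for $0.002\leq f\leq1-10^{-7}$. There are then two solutions, $\vartheta$ and $\pi-\vartheta$. The average of $\cos(\vartheta+\vartheta_0)$ over the two is $-\sin\vartheta\sin\vartheta_0$, so at least one has $\cos(\vartheta+\vartheta_0)\leq|\sin\vartheta|$. For that solution,
\be
-|E+F|\sqrt{f(1-f)}\ \leq\ P_{uc}\ \leq\ c_{13}c_{23}SC\,f+\left(\re\la_b+\frac{|E+F|}{|E-F|}\,|\im\la_b|\right)|y|.
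\ee
The lower end obeys the $D$ limit for $w\geq8.2\sqrt{f(1-f)}$~TeV, which is implied by (\ref{down}). The upper end obeys it for
\be
w\geq\left(104.2f+0.41|y|\right)\TeV.\label{up}
\ee
For $f\geq0.7$ the bracket in (\ref{up}) is below $104.4f$. For $0.002\leq f\leq0.7$ it is at most $(104.2/\tau+0.41\tau)\sqrt{f(1-f)}$. This prefactor is convex in $\tau$ and below 160 at both ends of the range $0.654\leq\tau\leq22.4$.

We conclude that, for every $f$ in $[0.002,\,1-10^{-7}]$, some quark rotation satisfies all six limits (\ref{mod}) and (\ref{cp}) whenever
\be
w\geq1.07\,W(f).\label{sharp}
\ee
These solutions have $\im P_{ds}=\im P_{uc}=0$, so (\ref{sharp}) is unaffected by any increase of $\La_K'$ or $\La_D'$. At $f=0.685$, conditions (\ref{down}) and (\ref{up}) hold for $w=72$~TeV. The lowest scale compatible with $f\geq1/2$ therefore satisfies
\be
68.5\TeV\leq w_{\min}\leq72\TeV.\label{threshold}
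\ee
This is about 30\% below the two-generation value $w_0$. A large $b$ component dilutes the $K$ and $D$ amplitudes together, until $B_s$ mixing prevents further dilution.

Lastly, other new contributions may arise from scalars \cite{machado}, exotic quark mixing \cite{huitu}, loops, or operators of dimension six. Suppose that in each meson system their sum is at most $\kappa$ times the experimental allowance. By the triangle inequality, (\ref{mod}) then holds with every scale divided by $\sqrt{1+\kappa}$, and so do our lower bounds on $w$. Reaching $w=10$~TeV with $f\geq1/2$ needs $\kappa>45$, that is, a cancelation at the level of 2\% in at least one system.

\section{\label{two}Two scenarios for the economical 3-3-1 model}

The economical models have $\beta=-1/\sqrt3$, for which $m_{Z'}\simeq gw/\sqrt{3-t_W^2}\simeq0.40\,w$. With two scalar triplets, three quarks are massless at the renormalizable level and obtain their masses from effective interactions \cite{e11,dpst,barreto}. We keep operators up to dimension five and write $M_q=M_q^{(4)}+M_q^{(5)}$. We replace the choice of a generation and an alignment by the basis-independent condition
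\be
\|M_u^{(5)}\|\leq\ep\,m_t,
\ee
where the norm is the largest singular value. Thus $\ep$ limits the part of the top mass that effective interactions can supply. We also use the triangle inequality for the angle $\arccos|a^\dagger b|$ between unit vectors, and write $\theta_3=\arccos|V_{tb}|=0.0420$.

\subsection{Type-I economical 3-3-1 model}

The scalars are $\chi$ and $\rho$. The $B-L$ conserving couplings that generate ordinary quark masses are
\bea
\mathcal L_{\rm Yukawa}&\supset&h^u_{\al a}\bar Q_{\al L}\rho^*u_{aR}+h^d_a\bar Q_{1L}\rho\,d_{aR}\crn
&&+\frac1{\La_{\rm UV}}\left(c^u_a\bar Q_{1L}\chi^*\rho^*u_{aR}+c^d_{\al a}\bar Q_{\al L}\chi\rho\,d_{aR}\right)+H.c.,\label{yuk}
\eea
with $a=1,2,3$. Each entry of $M_u$ and $M_d$ has its own coupling. Hence every $n$ can be realized together with the observed masses and CKM matrix, and
\be
M_u^{(5)}=PM_u,\qquad M_d^{(5)}=(1-P)M_d.\label{split}
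\ee

Scalar exchange cannot cancel (\ref{heff}) here. Shifting $v\to v+H$ and $w\to w+H_1$ turns the mass matrices into $(1+H/v)(M_q+M_q^{(5)}H_1/w)$. The field $H$ couples diagonally, and the off-diagonal couplings of $H_1$ are $\pm P_{ij}m_j/w$. Including the chiral enhancement of the matrix elements, the scalar amplitude relative to (\ref{heff}) is of order $m_M^2/m_S^2$, where $m_M$ is the meson mass and $m_S$ the lighter scalar mass. This is negligible for scalars at or above the weak scale.

From (\ref{split}),
\be
\|M_u^{(5)}\|^2=|n_u|^2m_u^2+|n_c|^2m_c^2+|n_t|^2m_t^2,\label{norm}
\ee
so $|n_t|\leq\ep$. For $\ep\leq2/3$, the triangle inequality gives $|n_b|\leq\sin(\theta_3+\arcsin\ep)<1/\sqrt2$. Then $f>1/2$, and (\ref{gap}) yields
\be
w\geq68.5\TeV\qquad(\ep\leq2/3).\label{I1}
\ee
The model as usually understood has a much smaller $\ep$. For $\ep\leq0.02$, which is about $m_b/m_t$, we have $|n_b|\leq0.062$. The right-hand side of (\ref{nearone}) increases with $f$, so
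\be
w>102\TeV\qquad(\ep\leq0.02).\label{I2}
\ee

To see that (\ref{I2}) is nearly optimal, take (\ref{family}) with $n_b$ fixed by $n_t=0$,
\be
n_b=\sqrt f\,(t_{23}C+s_{13}Se^{i\delta})/c_{13},\qquad f=0.99825,
\ee
where $t_{23}=s_{23}/c_{23}$. Equation (\ref{nunc}) gives
\be
P_{uc}=\frac{fC}{c_{13}c_{23}}\left(S+s_{13}t_{23}Ce^{-i\delta}\right)=0.0737-0.00014\,i .
\ee
The limit on $|P_{uc}|$ requires about 104~TeV, as does (\ref{down}), while (\ref{cp}) requires only 23~TeV. So $w=105$~TeV is allowed. At this point $\|M_u^{(5)}\|\leq m_c$ by (\ref{norm}), whereas $\|M_d^{(5)}\|\geq\sqrt f\,m_b$. The effective up-quark couplings are thus smaller than those already needed for the bottom mass. We obtain
\be
102\TeV<w_{\min}<105\TeV\qquad(m_c/m_t\leq\ep\leq0.02),
\ee
corresponding to $m_{Z'}\simeq41$~TeV.

Some condition on $\ep$ is unavoidable. The Lagrangian (\ref{yuk}) also contains the point $|n_t|=1$, which is allowed at 6.4~TeV, as shown below. However, (\ref{cone}) implies that any solution with $w<w_*$ has
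\be
\ep\geq|n_t|\geq\cos\left(\theta_3+\frac12\arcsin\frac{2w}{w_B}\right).
\ee
For $w\leq20$~TeV this gives $\ep>0.98$. The top mass must then come almost entirely from the effective interaction, with $\|c^u\|w/\La_{\rm UV}\simeq2m_t/v$ of order one.

\subsection{Type-II economical 3-3-1 model}

The scalars are now $\chi$ and $\eta$ \cite{dpst}. The renormalizable terms are $\bar Q_{1L}\eta\,u_{aR}$ and $\bar Q_{\al L}\eta^*d_{aR}$, and the effective ones are $\bar Q_{\al L}\eta\chi\,u_{aR}$ and $\bar Q_{1L}\eta^*\chi^*d_{aR}$. Again every $n$ can be realized, but the projectors are interchanged,
\be
M_u^{(5)}=(1-P)M_u,\qquad M_d^{(5)}=PM_d.
\ee
The argument about $H$ and $H_1$ is unchanged. The remaining neutral scalar carries $B-L$ and does not couple to a pair of ordinary quarks.

Acting with $M_u^{(5)}$ on the right-handed top direction gives $1-|n_t|^2\leq\ep^2$. For $\ep<\sin\theta_3$, the angle between $n$ and the bottom quark therefore lies between $\theta_3-\arcsin\ep$ and $\theta_3+\arcsin\ep$. Equation (\ref{wB}) yields
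\be
w\geq\frac{w_B}{2}\sin\left[2(\theta_3-\arcsin\ep)\right]\simeq6.3\left(1-\frac{\ep}{0.042}\right)\TeV.\label{II}
\ee
The 4~TeV limit of Ref.~\cite{dpst} thus holds without alignment if $\ep\leq0.015$. For $\ep=0.004$, which is just enough to generate the charm mass, we find $w>5.6$~TeV. Conversely, the point $|n_t|=1$ has $\|M_u^{(5)}\|=m_c$. Its $B_s$, $B_d$, and kaon limits are 6.4, 4.7, and 3.4~TeV, so it is allowed at $w=6.4$~TeV.

The disappearance of (\ref{II}) at larger $\ep$ is a real effect. For $\ep\geq0.043$ one may take $|n_b|=1$, which is the down alignment considered in Ref.~\cite{escalona}. The only mixing amplitude then comes from $P_{uc}=\la_b$, and (\ref{mod}) and (\ref{cp}) hold down to $w\simeq0.7$~TeV. In that region the scale is limited by electroweak and collider data, not by meson mixing.

\section{\label{con}Conclusion}

We have found the necessary and sufficient condition (\ref{master}) that the sizes of the four meson mixing amplitudes impose on the flavor-diagonal couplings of a left-handed neutral current. It gives the exact three-generation form (\ref{general}) of the $K$--$D$ bound, which remains finite because the Jarlskog invariant is nonzero.

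For the 3-3-1 models it leads to $w\geq W(f)$, for any electric charge embedding and any quark rotations. This bound is optimal to within 7\% over the range stated in (\ref{sharp}). Table~\ref{tab} lists the consequences. The type-I model remains far above the TeV scale for every alignment, unless effective interactions supply more than two thirds of the top mass. Its lowest scale is, however, of order 100~TeV instead of 1000~TeV.

\begin{table}[h]
\begin{tabular}{lccc}
\hline\hline
Case&\ Lower bound\ &\ Allowed point\ &\ Ref.~\cite{dpst}, $V_{uL}=1$\\ \hline
Any $\beta$, $f\geq1/2$&68.5&72&2200\\
Type I, $\ep=0.02$&102&105&2200\\
Type II, $\ep=0.004$&5.6&6.4&4\\
\hline\hline
\end{tabular}
\caption{\label{tab}Values of $w$ in TeV for the inputs (\ref{inputs}). The lower bounds hold for all quark rotations. The increase in the last row is due to the stronger $B_s$ input.}
\end{table}

These results concern tree-level meson mixing. Other new contributions relax the lower bounds by at most the factor $\sqrt{1+\kappa}$ given above, and we have not tested the allowed points against other observables. Within this setting, stronger limits on CP violation in $K$ and $D$ mixing cannot lift the threshold (\ref{threshold}) above 72~TeV. Raising it requires better control of $\Delta m_K$, $\Delta m_D$, or the $B$ mixing amplitudes.

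\end{document}
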